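# The fifth-order KP-II equation on the half-plane: sharp local well-posedness, uniqueness, and global solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirichlet problem for the fifth-order KP-II equation on the upper half-plane is locally well-posed in $H^{s,0}$ if and only if $s\ge-3/2$. The previous half-plane result required positive regularity and left uniqueness and global existence open. We prove uniqueness, and we prove global existence for large $L^2$ initial data and nonhomogeneous boundary data. The threshold $-3/2$ is also new on the whole plane, where the best known result was $s\ge-5/4$.

## 1. Introduction

Let $U=\{(x,y):y>0\}$. We study real solutions of
$$
\partial_x(u_t-\partial_x^5u+uu_x)+u_{yy}=0\ \text{ in }U\times(0,T),\qquad u|_{t=0}=g,\qquad u|_{y=0}=h. \tag{1}
$$
Let $(\xi,\eta,\tau)$ be dual to $(x,y,t)$, and put $\rho=\tau-\xi^5$. The data spaces are $H^{s,0}(U)=L^2_y(\mathbb R_+;H^s_x)$ and $\mathcal H^{s,0}$, where
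$$
\|h\|_{\mathcal H^{s,0}}=\big\|\langle\xi\rangle^s|\rho/\xi|^{1/4}\hat h\big\|_{L^2_{\xi,\tau}}.
$$
Replacing $\langle\xi\rangle^s$ by $\langle\xi^2+|\xi\rho|\rangle^{s/2}$ gives the boundary space $\mathcal H^s$ of [EGT]. For $s\ge0$ we have $H^s\times\mathcal H^s\subset H^{s,0}\times\mathcal H^{s,0}$, with equality at $s=0$.

### Previous results

The best half-plane result I know of is due to Erdoğan, Gürel and Tzirakis [EGT, Theorems 1.2 and 1.3].

**Theorem A.** *Let $s\in(0,\frac52)\setminus\{\frac12\}$ and $(g,h)\in H^s(U)\times\mathcal H^s$, with $g|_{y=0}=h|_{t=0}$ if $s>\frac12$. Then (1) has a solution $u\in C([0,T];H^s(U))$ depending continuously on the data, with $T$ determined by their norms. The linear solution $u_{\rm lin}$ with the same data lies in the same space, and $u-u_{\rm lin}\in C([0,T];H^{s+\alpha}(U))$ for $\alpha<\min(\frac13,\frac{2s}3,\frac32-\frac{3s}5)$.*

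They leave open whether $u$ depends on the extension of the data used to construct it, and whether it is global.

On $\mathbb R^2$, local well-posedness in $H^{s,0}$ was proved for $s>-1/4$ by Saut and Tzvetkov [ST], for $s>-5/4$ by Isaza, López and Mejía [ILM] and Hadac [H], and for $s=-5/4$ by Li and Shi [LS]. Global well-posedness there holds for $s>-4/7$ [ILM]. Also on $\mathbb R^2$, uniqueness in $C_tH^{s,0}$ holds for $s>0$ [P] and fails for weak singular solutions when $s<0$ [R].

### New results

Solutions are understood in the sense of Definition 2.4.

**Theorem 1 (local theory).** *Let $s\ge-3/2$ and $(g,h)\in H^{s,0}(U)\times\mathcal H^{s,0}$. Then (1) has a solution $u\in C([0,T];H^{s,0}(U))$, where $T>0$ depends only on $s$ and the $H^{-3/2,0}\times\mathcal H^{-3/2,0}$ norm of the data. The solution map is Lipschitz on bounded sets, and*
$$u-u_{\rm lin}\in C([0,T];H^{s+1/4,0}(U)).$$
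*Solutions are unique on every time interval. In particular, the solutions of Theorem A do not depend on the chosen extensions.*

**Theorem 2 (sharpness).** *Let $s<-3/2$. There are Schwartz functions $g_j$, odd in $y$, and times $t_j\to0$ such that $\|g_j\|_{H^{s,0}}\to0$, while the solutions with data $(g_j,0)$ satisfy $\|u_j(t_j)\|_{H^{s',0}(U)}\to\infty$ for every $s'\in\mathbb R$.*

Theorems 1 and 2 also hold for the Cauchy problem on $\mathbb R^2$ (see Section 7).

**Theorem 3 (global theory).** *Let $s\ge0$, $r>1/2$, $g\in H^{s,0}(U)$ and $h\in\mathcal H^{s,0}\cap\mathcal H^{r,0}$. Then the solution is global and belongs to $C([0,\infty);H^{s,0}(U))$.*

**Corollary 4.** *For $\frac12<s<\frac52$, every solution in Theorem A extends to $C([0,\infty);H^s(U))$. The same holds for $0<s<\frac12$ if also $h\in\mathcal H^{r,0}$ for some $r>\frac12$.*

Results of [EGT] are used only in the statements about their solutions. I do not claim unconditional uniqueness, or global existence when $s<0$ or $r\le1/2$.

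### Method

Below $-5/4$, two high frequencies produce a low frequency with large modulation that does not fit the usual Bourgain space. We weaken the modulation weight there, as Bejenaru and Tao [BT] did for a quadratic Schrödinger equation and Kato [K] did for the Kawahara equation. We also solve for the smoother function $u-u_{\rm lin}$, as in [B, DD]. The use of modulation exponents at most $1/2$ for boundary problems goes back to [CK].

There are two new steps. Lemma 4.1 controls the low-frequency wave and its boundary correction without loss. Proposition 5.1(b) uses the Dirichlet condition to control a thin boundary layer, which gives the endpoint.

## 2. Spaces and linear theory

Write
$$\zeta=(\xi,\eta),\quad V=\eta/\xi,\quad \omega=\xi^5-\eta^2/\xi,\quad \sigma=\tau-\omega=\rho+\eta^2/\xi.$$
Let $S(t)=e^{it\omega(D)}$ and $\Lambda=\partial_t-\partial_x^5+\partial_x^{-1}\partial_y^2$. Equations involving $\Lambda$ are understood in distributions after applying $\partial_x$.

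A function has *frequency* $N\in2^{\mathbb Z}$ if $N\le|\xi|<2N$ on its Fourier support. It has *modulation* $L\in\{1,2,4,\dots\}$ if $L\le\langle\sigma\rangle<2L$ there. The sharp frequency projection is $u_N=P_Nu$.

Fix $\varepsilon=10^{-6}$, and define
$$
\|u\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\sigma\rangle^b\hat u\|_2,\qquad
\|u\|_{Z^s_\delta}=\|\langle\xi\rangle^s\langle\sigma\rangle^{-\delta}w\,\hat u\|_2,\qquad
w=\min\big(\langle\sigma\rangle^{1/2},\langle\xi\rangle\langle\sigma\rangle^{1/3}\big).
$$
Thus $Z^s_\delta=X^{s,1/2-\delta}+X^{s+1,1/3-\delta}$. We will use the elementary bound
$$
\sup_\rho\int_0^\infty\langle\rho+r\rangle^{-\alpha}r^{-\theta}\,dr<\infty\qquad(0\le\theta<1,\ \alpha+\theta>1). \tag{2}
$$

**Lemma 2.1.**

(a) *$Z^s_\varepsilon\subset C_yL^2_tH_x^{s-1/4}$. In particular, traces on $y=0$ exist.*

(b) *$\|u\|_{L^2(\{|x-x_0|\le1\})}\lesssim\|u\|_{Z_\varepsilon^{-3/2}}$ uniformly in $x_0$.*

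(c) *For a time interval $I$ and $0<\delta\le\delta'\le\varepsilon$, we have $\|1_Iu\|_{Z^s_{\delta'}}\lesssim|I|^{\delta'-\delta}\|u\|_{Z^s_\delta}$.*

*Proof.* (a) By (2), $\int\langle\sigma\rangle^{-2/3+2\varepsilon}d\eta\lesssim|\xi|^{1/2}$. Apply Cauchy–Schwarz in $\eta$ and dominated convergence.

(b) Let $f$ have frequency $N\ge1$ and modulation $L$. Since $|\partial_\xi\sigma|\ge5\xi^4$, Cauchy–Schwarz in $\xi$ gives $\|f\|_{L^\infty_xL^2_{y,t}}\lesssim(L/N^4)^{1/2}\|f\|_2$. Its norm on the strip is therefore $\lesssim(L/N^4)^\theta\|f\|_2$ for $0\le\theta\le1/2$. Sum in $N$ and $L$, using $\theta=2/5$ for $X^{-3/2,1/2-\varepsilon}$ and $\theta=1/4$ for $X^{-1/2,1/3-\varepsilon}$. The part with $|\xi|<1$ is already in $L^2$.

(c) Apply to each summand the standard inequality $\|1_If\|_{H^{b'}(\mathbb R)}\lesssim|I|^{b-b'}\|f\|_{H^b(\mathbb R)}$, valid for $0\le b'\le b<1/2$. ∎

By (b), all products below are ordinary products of locally square-integrable functions.

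Let $\mathcal Z^s_T$ consist of those $u\in C([0,T];H^{s,0}(U))$ that are restrictions of elements of $Z^s_{\varepsilon/2}$. Its norm is the sum of the supremum norm and the restriction norm. The extension of least norm is given by an orthogonal projection commuting with multipliers in $\xi$, so it is the same for all $s$.

**Lemma 2.2.** *Let $v\in\mathcal Z^s_T$ have zero trace and solve $\Lambda v=F$ in $U\times(0,T)$. If $F=0$ and $v(0)=0$, then $v=0$. If $s\ge0$ and $F\in L^1_tL^2(U)$, then*
$$\|v(t)\|_{L^2(U)}^2=\|v(0)\|_{L^2(U)}^2+2\operatorname{Re}\int_0^t\langle F,v\rangle_{L^2(U)}\,dt'.$$

*Proof.* Apply $\chi(D_x)$ with $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$, and mollify in time. By the equation, the resulting function $f$ is continuous in time with values in $H^2(U)$. It has zero trace, so
$$\operatorname{Re}\langle\partial_x^{-1}f_{yy},f\rangle=-\operatorname{Re}\langle\partial_x^{-1}f_y,f_y\rangle=0.$$
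This gives the identity for $f$. Removing the mollifier gives it for $\chi(D_x)v$, for any $s$. Both assertions follow on letting $\chi\uparrow1$. ∎

### Boundary potentials

We add a damping term $\gamma\in\{1,2\}$ to avoid time cutoffs. Define $\kappa=a+ik$ by $\kappa^2=\xi(\rho-i\gamma)$ and $a>0$. Set
$$
\mathcal F_{x,t}(\mathcal P_\gamma q)=e^{-a|y|-iky}\hat q,\qquad G_\gamma f=e^{-\gamma|t|}S(t)f_{\rm odd},
$$
where $f_{\rm odd}$ is the odd extension in $y$ of $f|_U$. Then $(\Lambda+\gamma)\mathcal P_\gamma q=0$ for $y>0$, the trace of $\mathcal P_\gamma q$ is $q$, and
$$\widehat{\mathcal P_\gamma q}=p\,\hat q,\qquad p=\frac{2a}{a^2+(\eta+k)^2}.$$
The function $G_\gamma f$ solves the same equation for $t>0$, has zero trace, and satisfies $\|G_\gamma f\|_{X^{s,1}}\lesssim\|f\|_{H^{s,0}(U)}$.

With $m=(\langle\rho\rangle/|\xi|)^{1/4}$, put
$$
\|q\|_{\mathcal B}=\|m\hat q\|_2,\qquad \|u\|_Y=\|\hat u\|_{L^2_\zeta L^1_\tau},\qquad \|u\|_K=\|(m+|V|^{1/2})\hat u\|_{L^2_{\xi,\tau}L^1_\eta},
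$$
$$\|u\|_*=\|u\|_{X^{0,1/2}}+\|u\|_Y+\|u\|_K.$$
A superscript $s$ inserts the weight $\langle\xi\rangle^s$. Note that $Y\subset C_tL^2$ and $K\subset C_y\mathcal B$.

**Lemma 2.3.** *We have $\|u\|_*\lesssim_b\|u\|_{X^{0,b}}$ for $b>1/2$, and $\|\mathcal P_\gamma q\|_*\lesssim\|q\|_{\mathcal B}$. For $0\le b<3/4$,*
$$
\|\mathcal P_\gamma q\|_{X^{0,b}}\lesssim\|m\hat q\|_{L^2(\xi\rho\le0)}+\|\langle\rho\rangle^{b-1/2}m\hat q\|_{L^2(\xi\rho>0)}. \tag{3}
$$

*Proof.* Fix $\xi$. Rescaling $\eta$ by $|\xi|^{1/2}$, and reversing the sign of $\rho$ if $\xi<0$, reduces every estimate to $\xi=1$.

The first estimate follows from Cauchy–Schwarz in $\tau$ or $\eta$, since
$$\int(\langle\rho\rangle^{1/2}+|\eta|)\langle\rho+\eta^2\rangle^{-2b}d\eta\lesssim1\qquad(b>1/2).$$

If $\rho\le0$, then $|k|\sim\langle\rho\rangle^{1/2}$ and $a\sim\langle\rho\rangle^{-1/2}$. Substituting $\eta=-k+a\theta$ gives $\langle\sigma\rangle\lesssim\langle\theta\rangle^2$, so $\int\langle\sigma\rangle^{2b}p^2d\eta\lesssim\langle\rho\rangle^{1/2}$ for $b<3/4$.

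If $\rho>0$, then $|k|\le a\sim\langle\rho\rangle^{1/2}$, $p\sim a/(a^2+\eta^2)$ and $\langle\sigma\rangle\sim a^2+\eta^2$. The same integral is $\lesssim\langle\rho\rangle^{2b-1/2}$. This proves (3).

The $K$ bound follows from $\int(m+|\eta|^{1/2})p\,d\eta\lesssim m$. The $Y$ bound for $\rho\le0$ follows from (3) with $b=2/3$. For $\rho>0$, put $r=(1+\rho)^{1/2}$. Then
$$\int_{\rho>0} p|\hat q|\,d\rho\lesssim\int_1^\infty\frac{r|\hat q|}{r+|\eta|}\,dr.$$
By Hilbert's inequality, the $L^2_\eta$ norm of this is $\lesssim\|r\hat q\|_{L^2(dr)}\lesssim\|m\hat q\|_{L^2(d\rho)}$. ∎

Given $(g,h)$ and $T$, choose $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,\max(1,T)]$, and put $q=\psi e^{-t}h$. Multiplication by a test function maps $\dot H^{1/4}(\mathbb R)$ into $H^{1/4}(\mathbb R)$, so $\|q\|_{\mathcal B^s}\lesssim\|h\|_{\mathcal H^{s,0}}$. Thus
$$
u_{\rm lin}=e^tz,\qquad z=\mathcal P_1q+G_1\big(g-\mathcal P_1q|_{t=0}\big) \tag{4}
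$$
solves the linear problem in $\mathcal Z^s_T$. It is unique by Lemma 2.2.

**Definition 2.4.** A *solution* of (1) is a function $u\in u_{\rm lin}+\mathcal Z_T^{-5/4}$ that satisfies the equation in distributions and takes the prescribed initial and boundary values.

This definition involves no choice of extension. For $s\ge-5/4$ the class is simply $\mathcal Z^{-5/4}_T$. It contains the solutions of Theorem A, which are restrictions of $X^{0,b}$ functions with $b<1/2$ arbitrarily close to $1/2$.

### The forcing norm

Let $E^s=Z^s_0\cap Y^s$, and define
$$
\|F\|_{\mathcal N^s}=\inf\big\{\|v\|_{E^s}:\ (\Lambda+2)v=F\text{ in }\{y>0\},\ v|_{y=0}=0\big\}.
$$
This depends only on $F|_{y>0}$. It is countably subadditive for series converging in distributions. If $F$ has frequency $n$, then $\|F\|_{\mathcal N^s}\sim\langle n\rangle^s\|F\|_{\mathcal N^0}$.

Let $\widehat{RF}=\hat F/(2+i\sigma)$. Taking $v=RF-\mathcal P_2(RF|_{y=0})$ and using Lemma 2.3 gives
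$$\|F\|_{\mathcal N^s}\lesssim\|F\|_{X^{s,-1/2+\varepsilon}}. \tag{5}$$

For any $v$ admissible in the infimum, $\mathcal DF=v-G_2(v(0))$ solves $(\Lambda+2)\mathcal DF=F$ with zero initial and boundary data. By Lemma 2.2, its restriction to $U\times(0,T)$ depends only on the restriction of $F$ to that set, and does so linearly. Moreover,
$$\|\mathcal DF\|_{\mathcal Z^s_T}\lesssim\|F\|_{\mathcal N^s}. \tag{6}$$

## 3. Dyadic estimates

The $L^4$ bound in Lemma 3.1 and the bilinear bound (9) are known [ST, H]. We include their short proofs.

**Lemma 3.1.** *If $f$ has frequency $N$ and modulation $L$, then for $0<\delta\le1/4$,*
$$\|f\|_{L^4}\lesssim N^{-1/4}L^{1/2}\|f\|_2,\qquad \|f\|_{L^2_tL^\infty_{x,y}}\lesssim_\delta N^{-1/2+5\delta}L^{1/2-\delta}\|f\|_2.$$

*Proof.* Let $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. Evaluate the Gaussian integral in $\eta$ and apply van der Corput's lemma in $\xi$. This bounds the kernel of $S(t)\chi(D_x/N)$ by
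$$C\min(N^{3/2}|t|^{-1/2},N^{-1}|t|^{-1}).$$
For $\phi$ of frequency $N$, the $TT^*$ argument gives $\|S(t)\phi\|_{L^4}\lesssim N^{-1/4}\|\phi\|_2$. Integrating in $\sigma$ proves the first estimate.

The kernel is also $\lesssim N^{-1+10\delta}|t|^{-1+2\delta}$, so $\|S(t)\phi\|_{L^2_IL^\infty}\lesssim N^{-1/2+5\delta}|I|^\delta\|\phi\|_2$. For $|I|=1/L$, Duhamel's formula gives
$$\|f\|_{L^2_IL^\infty}\lesssim N^{-1/2+5\delta}L^{-\delta}\big(L^{1/2}\|f\|_{L^2_IL^2}+L^{-1/2}\|\Lambda f\|_{L^2_IL^2}\big).$$
Square and sum over a partition of $\mathbb R$ into such intervals. ∎

If $\zeta_0+\zeta_1+\zeta_2=0$, the resonance identity reads
$$
\sum_j\omega(\zeta_j)=\nu+\frac{\xi_0\xi_1}{\xi_2}(V_0-V_1)^2,\qquad \nu=\sum_j\xi_j^5=\tfrac52\xi_0\xi_1\xi_2\sum_j\xi_j^2. \tag{7}
$$
The two terms have the same sign, and the indices may be permuted.

Let $\mathcal J$ be the best constant in $|\int u_0u_1u_2|\le\mathcal J\prod\|u_j\|_2$ for functions of frequencies $N_j$ and modulations $L_j$. Put
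$$n=\min N_j,\qquad N=\max N_j,\qquad L=\max L_j,\qquad M=nN^4.$$
If $\mathcal J\neq0$, the two largest frequencies are comparable, and $L\gtrsim M$ by (7). Let $L_\flat$ be the modulation of a factor of lowest frequency, and let $L'\le L''$ be the other two modulations.

**Lemma 3.2.** *We have*
$$\mathcal J\lesssim N^{-1/2}(L'L'')^{1/2}, \tag{8}$$
$$\mathcal J\lesssim n^{1/2}N^{-1}(L_\flat L')^{1/2}, \tag{9}$$
$$\mathcal J\lesssim n^{3/4}L_\flat^{1/4}(L')^{1/2}. \tag{10}$$

*Proof.* The $L^4$ estimate gives (8), and also (9) when $n\sim N$.

For the rest, label the factors so that $N_0=n$, $L_0=L_\flat$ and $L_2=L'$. Fix $(\zeta_1,\tau_1)$. By Cauchy–Schwarz, $\mathcal J^2$ is bounded by a constant times the supremum of the measure of the admissible set of $(\zeta_0,\tau_0)$.

Let $L_-\le L_+$ be $L_\flat,L'$ in increasing order. The variable $\tau_0$ contributes $O(L_-)$. Put $\theta=|\xi_0\xi_1/\xi_2|^{1/2}(V_0-V_1)$, so that $|d\eta_0|\sim n^{1/2}|d\theta|$. By (7), the remaining constraint is $|c-\nu\mp\theta^2|\lesssim L_+$ for a constant $c$.

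For fixed $\xi_0$, the set of such $\theta$ has measure $O(L_+^{1/2})$. Hence $\mathcal J^2\lesssim n^{3/2}L_-L_+^{1/2}$, which implies (10).

If $n\ll N$, then $|d\nu/d\xi_0|\sim N^4$ and $|\nu|\lesssim M$. Therefore
$$
\mathcal J^2\lesssim L_-n^{1/2}N^{-4}\int_{|r|\lesssim L_+}\int_{|\nu|\lesssim M}\frac{d\nu\,dr}{|c-\nu-r|^{1/2}}\lesssim nN^{-2}L_-L_+.
$$
This is (9). ∎

Let $w_j=\min(L_j^{1/2},\langle N_j\rangle L_j^{1/3})$ and $W=w_0w_1w_2$. Write $w_\flat,w',w''$ for the weights belonging to $L_\flat,L',L''$. By (10), $\mathcal J\lesssim n^{3/4}(L_0L_1L_2)^{1/4}$. Since $w_j\ge L_j^{1/3}$,
$$\mathcal J\lesssim n^{3/4}L^{-1/12}W. \tag{11}$$

Suppose that $N\ge1$ and $L''\gtrsim M$. Since $M\le N^6$,
$$\frac{(L')^{1/2}}{w'w''}\lesssim\frac{(L'')^{1/2}}{(w'')^2}\sim\max\big((L'')^{-1/2},N^{-2}(L'')^{-1/6}\big)\lesssim M^{-1/2}.$$
Use this in (9), and in the geometric mean of (9) and (10) with weights $\frac13,\frac23$. We obtain
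$$
\mathcal J\lesssim\min\big(N^{-3}L_\flat^{1/2},\ n^{1/6}N^{-7/3}L_\flat^{1/3}\big)\,w'w''\qquad(N\ge1,\ L''\gtrsim M). \tag{12}
$$

From now on $N_0$ is the output frequency. Call $(N_0,N_1,N_2)$ *descending* if $N\ge2$ and $N_0\le2^{-10}N$, and *regular* otherwise.

**Lemma 3.3.** *For $s\ge-3/2$,*
$$
\sum_{\rm regular}\|\partial_xP_{N_0}(u_{N_1}v_{N_2})\|_{X^{s+1/4,-1/2+\varepsilon}}\lesssim\|u\|_{Z^s_\varepsilon}\|v\|_{Z_\varepsilon^{-3/2}}+\|u\|_{Z_\varepsilon^{-3/2}}\|v\|_{Z^s_\varepsilon}.
$$

*Proof.* Move the factor $\langle N_0\rangle^{s+3/2}$ onto the input of higher frequency. By duality and $w_0\le L_0^{1/2}$, it suffices to show that $L^{3\varepsilon}\Theta$ is summable over all six dyadic parameters, where
$$\Theta=N_0\langle N_0\rangle^{-5/4}\langle N_1\rangle^{3/2}\langle N_2\rangle^{3/2}\mathcal J/W.$$
For $N\le1$ this follows from (11). Otherwise $N_0\sim N$ and $\Theta\sim N^{5/4}\langle n\rangle^{3/2}\mathcal J/W$. We claim that $\Theta\lesssim N^{-1/52}$.

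If $L''\gtrsim M$, then (12) gives
$$\Theta\lesssim N^{5/4}\langle n\rangle^{3/2}\max\big(N^{-3},n^{1/6}\langle n\rangle^{-1}N^{-7/3}\big)\lesssim N^{-1/4}.$$

If $L''\ll M$, then $L_\flat\gtrsim M$ and $w'w''\sim(L'L'')^{1/2}$. By (8), $\Theta\lesssim N^{3/4}\langle n\rangle^{3/2}/w_\flat$. For $n\ge1$ this gives
$$\Theta\lesssim\max(nN^{-5/4},n^{1/6}N^{-7/12})\le N^{-1/4}.$$
For $n<1$, combine it with (11) and take the geometric mean with weights $\frac9{13},\frac4{13}$:
$$\Theta\lesssim\min(n^{-1/3}N^{-7/12},\,n^{3/4}N^{5/4})\le N^{-1/52}.$$
This proves the claim.

By (11) we also have $\Theta\lesssim N^{7/2}(n/N)^{3/4}L^{-1/12}$. Giving this bound weight $1/1000$ in a geometric mean with the claim yields
$$\Theta\lesssim N^{-1/100}(n/N)^{3/4000}L^{-1/12000}.$$
This suffices, since $3\varepsilon<1/12000$. ∎

## 4. Descending interactions

Fix a descending triple $(n,N_1,N_2)$. Put $\mu(n)=\min(n,n^{-1})^{1/20}$, and recall that $M=nN^4$.

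**Lemma 4.1.** *Suppose that $u_j$ has frequency $N_j$ and Fourier support in $\langle\sigma\rangle\le M/32$, for $j=1,2$. Then*
$$\|\partial_xP_n(u_1u_2)\|_{\mathcal N^{-5/4}}\lesssim\mu(n)N^{-3}\|u_1\|_*\|u_2\|_*.$$

*Proof.* Normalize $\|u_j\|_*=1$. We may assume $M\ge32$. Let $(\zeta,\tau)=(\zeta_1+\zeta_2,\tau_1+\tau_2)$ be the output variables. We have $\xi_1\xi_2<0$ and $|\xi_j|\ge N/2$. Hence (7) gives
$$\sigma/\xi\ge\tfrac14N^4+|\xi_1/\xi_2|(V-V_1)^2, \tag{13}$$
and the same inequality holds with $1$ and $2$ exchanged.

Decompose $R\partial_xP_n(u_1u_2)=\sum_{L\gtrsim M}B_L$ by output modulation, and put $q_L=B_L|_{y=0}$. It suffices to bound $\sum_L\|B_L-\mathcal P_2q_L\|_{E^{-5/4}}$.

By (13), the pairs $(\zeta_1,\zeta_2)$ contributing to $B_L$ lie in the set
$$\Sigma=\{|\xi|\sim n,\ |\eta-\xi V_j|\lesssim(nL)^{1/2}\text{ for }j=1,2\}.$$
If either $\zeta_j$ is fixed, the section of $\Sigma$ has measure $\lesssim n^{3/2}L^{1/2}$.

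*Step 1: the function $B_L$.* Lemma 3.1 gives $\|u_1u_2\|_2\lesssim N^{-1/2}\log N$. Therefore
$$\|B_L\|_{X^{0,1/3}}\lesssim nL^{-2/3}N^{-1/2}\log N= n^{1/3}N^{-19/6}(\log N)(M/L)^{2/3}. \tag{14}$$
Put $F_j(\zeta_j)=\int|\hat u_j|\,d\tau_j$. For $\phi\ge0$ with $\|\phi\|_2=1$, Cauchy–Schwarz gives
$$\int_\Sigma F_1F_2\,\phi(\zeta_1+\zeta_2)\le\Big(\int_\Sigma F_1^2\Big)^{1/2}\|F_2\|_2\lesssim n^{3/4}L^{1/4}.$$
The multiplier of $R\partial_x$ has size $n/L$, so
$$\|B_L\|_Y\lesssim nN^{-3}(M/L)^{3/4}. \tag{15}$$

Split $q_L=q'+q''$, where $\hat q'$ is the restriction of $\hat q_L$ to $\{\rho/\xi\le N^4/8\}$.

*Step 2: the trace $q'$.* We show that the trace weight of the output is controlled by the transverse velocity of an input. By symmetry, consider the part of the convolution with $|\xi_1|\ge|\xi_2|$.

Put $A=N^4/4-\rho/\xi$. On the support of $\hat q'$ we have $A\ge\max(N^4/8,|\rho/\xi|)$. Since $1/n\le N^4$, this gives $m^4\lesssim A$. Using $\rho/\xi=\sigma/\xi-V^2$ and (13), we get
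$$A\le V^2-(V-V_1)^2=V_1^2+2V_1(V-V_1).$$
Also $(V-V_1)^2\lesssim L/n\lesssim(L/M)A$. It follows that $A\lesssim(L/M)V_1^2$, and so
$$m(\xi,\tau)\lesssim(L/M)^{1/4}|V_1|^{1/2}. \tag{16}$$

Let $f_1=|V_1|^{1/2}|\hat u_1|$, $H_1(\xi_1,\tau_1)=\int f_1\,d\eta_1$ and $f_2=|\hat u_2|$. Take $\phi=\phi(\xi,\tau)\ge0$ with $\|\phi\|_2=1$. Integrating over all six input variables, with $0/0=0$, we have
$$
\Big(\int1_\Sigma f_1f_2\phi\Big)^2\le\Big(\int1_\Sigma f_1H_1\frac{f_2}{F_2}\Big)\Big(\int\frac{f_1}{H_1}f_2F_2\phi^2\Big)\lesssim n^{3/2}L^{1/2}\|H_1\|_2^2\|F_2\|_2^2.
$$
In the first factor we integrated in $\tau_2$ and then in $\zeta_2$. In the second we integrated in $\eta_1$ and then in $(\xi_1,\tau_1)$.

Now $\|H_1\|_2\le\|u_1\|_K$ and $\|F_2\|_2=\|u_2\|_Y$. Together with (16) and Lemma 2.3, this gives
$$\|\mathcal P_2q'\|_{E^0}\lesssim\|q'\|_{\mathcal B}\lesssim nN^{-3}(M/L)^{1/2}. \tag{17}$$

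*Step 3: the trace $q''$.* Here $\xi\rho\gtrsim nM$. Thus $a\gtrsim(nM)^{1/2}$ and $\|p\|_{L^2_\eta}\lesssim(nM)^{-1/4}$. Only frequencies with $\eta^2\le\xi\sigma\lesssim nL$ contribute to $q''$. By Cauchy–Schwarz in $\eta$,
$$\|\hat q''\|_2\lesssim(nL)^{1/4}\|B_L\|_2,\qquad\|\hat q''\|_{L^2_\xi L^1_\tau}\lesssim(nL)^{1/4}\|B_L\|_Y.$$
Since $|\rho|\lesssim L$ here, (3) and Minkowski's inequality give
$$\|\mathcal P_2q''\|_{X^{0,1/3}}\lesssim\|B_L\|_{X^{0,1/3}},\qquad\|\mathcal P_2q''\|_Y\lesssim(L/M)^{1/4}\|B_L\|_Y. \tag{18}$$

Sum (14), (15), (17) and (18) over $L\gtrsim M$, and use $X^{-1/4,1/3}\subset Z_0^{-5/4}$. The total is bounded by a constant times
$$N^{-3}\big(n\langle n\rangle^{-5/4}+n^{1/3}\langle n\rangle^{-1/4}N^{-1/6}\log N\big)\lesssim\mu(n)N^{-3}.\qquad∎$$

**Lemma 4.2.** *For arbitrary $u_j$ of frequency $N_j$,*
$$\|\partial_xP_n(u_1u_2)\|_{\mathcal N^{-5/4}}\lesssim\mu(n)N^{-3+200\varepsilon}\|u_1\|_{Z^0_\varepsilon}\|u_2\|_{Z^0_\varepsilon}.$$

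*Proof.* Normalize both norms to $1$, and split each input at $\langle\sigma\rangle=M/32\le N^5$. Each low-modulation part has $X^{0,1/2+\varepsilon}$ norm $\lesssim N^{10\varepsilon}$. Lemmas 2.3 and 4.1 handle their product.

In the remaining terms $L''\gtrsim M$. By (11) and (12), their $X^{-5/4,-1/2+\varepsilon}$ norm is at most a constant times
$$n\langle n\rangle^{-5/4}\sum_{L_0,L_1,L_2}L^{3\varepsilon}\min(N^{-3},N^{3/4}L^{-1/12})\lesssim\mu(n)N^{-3+180\varepsilon}. \tag{19}$$
For the last inequality, split the sum at $L=N^{45}$. Now apply (5). ∎

## 5. The bilinear estimates

For $z=G_1f+\mathcal P_1q$, write $|z|_s=\|f\|_{H^{s,0}(U)}+\|q\|_{\mathcal B^s}$. By Lemma 2.3, $\|z\|_{X^{s,1/2}}\lesssim|z|_s$ and $\|z\|_*\lesssim|z|_0$.

**Proposition 5.1.** *Let $s\ge-3/2$.*

(a) *For general $u$ and $v$,*
$$\|\partial_x(uv)\|_{\mathcal N^{s+1/4}}\lesssim\|u\|_{Z^s_\varepsilon}\|v\|_{Z_\varepsilon^{-5/4}}+\|u\|_{Z_\varepsilon^{-3/2}}\|v\|_{Z_\varepsilon^{s+1/4}}.$$

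(b) *For $z$ and $z'$ of the above form,*
$$\|\partial_x(zz')\|_{\mathcal N^{s+1/4}}\lesssim|z|_s|z'|_{-3/2}+|z|_{-3/2}|z'|_s.$$

*Proof.* The frequency decompositions of the products converge in distributions, by Lemma 2.1(b). Regular triples are covered by Lemma 3.3 and (5).

For descending triples, passing from $\mathcal N^{-5/4}$ to $\mathcal N^{s+1/4}$ costs at most $N^{s+3/2}$. In (a), Lemma 4.2 then leaves the summable factor $\mu(n)N^{-1/4+200\varepsilon}$.

For (b), by Cauchy–Schwarz in $N_1\sim N_2$, it suffices to prove
$$\sum_{n\le2^{-10}N}\|\partial_xP_n(z_1z_2)\|_{\mathcal N^{-5/4}}\lesssim N^{-3} \tag{20}$$
when $z_j=G_1f_j+\mathcal P_1q_j$ has frequency $N_j$ and $|z_j|_0=1$.

The sum of $\mu(n)$ over $n\notin[N^{-1/20},N^{1/20}]$ is $O(N^{-1/400})$, so Lemma 4.2 handles those $n$. For the remaining $n$ we have $M\ge N^{3.95}$. Decompose
$$z_j=z_j^{\rm lo}+z_j^{\rm hi}+z_j^{\rm bl}.$$
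The boundary layer $z_j^{\rm bl}$ is $\mathcal P_1$ applied to the part of $q_j$ with $\xi\rho>0$ and $|\rho|>N^{3.9}$. The terms $z_j^{\rm lo}$ and $z_j^{\rm hi}$ are the parts of $z_j-z_j^{\rm bl}$ with $\langle\sigma\rangle\le M/32$ and $\langle\sigma\rangle>M/32$, respectively.

*Terms without a boundary layer.* The norm $\|\cdot\|_*$ is monotone in $|\hat u|$, so $\|z_j^{\rm lo}\|_*\lesssim1$. Lemma 4.1 handles $z_1^{\rm lo}z_2^{\rm lo}$.

By (3), $\|z_j-z_j^{\rm bl}\|_{X^{0,2/3}}\lesssim N^{3.9/6}$. Hence
$$\|z_j^{\rm hi}\|_{X^{0,1/2}}\lesssim(N^{3.9}/M)^{1/6}\le N^{-1/120}.$$
This gain exceeds the loss in Lemma 4.2, which therefore handles the other three terms.

*Terms with a boundary layer.* What remains is $z_1^{\rm bl}z_2+(z_1-z_1^{\rm bl})z_2^{\rm bl}$. Each of the two terms gives a forcing $F=\partial_xP_n(z^{\rm bl}\tilde z)$ with $\|\tilde z\|_K\lesssim1$.

On the Fourier support of $z^{\rm bl}$ we have $a\gtrsim N^{2.45}$. Apply $H^{1/4}_t\subset L^4_t$ at each $\xi$, after removing the factor $e^{it\xi^5}$. For $y>0$ this gives
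$$\|\mathcal F_x\tilde z(y)\|_{L^2_\xi L^4_t}\lesssim N^{1/4},\qquad\|\mathcal F_xz^{\rm bl}(y)\|_{L^2_\xi L^4_t}\lesssim N^{1/4}e^{-cN^{2.45}y}.$$
Hölder's inequality in $t$ and Cauchy–Schwarz in the $\xi$ convolution yield
$$\|F(y)\|_{L^2_{x,t}}\lesssim n^{3/2}N^{1/2}e^{-cN^{2.45}y}.$$

Replacing $F$ by $F_{\rm odd}$ does not change its $\mathcal N^{-5/4}$ norm. The $y$-Fourier transform of $F_{\rm odd}$ is a sine transform. By $|\sin(\eta y)|\le|\eta y|^{0.48}$ and (2),
$$\|\langle\sigma\rangle^{-1/2+\varepsilon}\sin(\eta y)\|_{L^2_\eta}\lesssim n^{0.49}y^{0.48}.$$
Minkowski's inequality and $n\le N^{1/20}$ now give
$$
\|F_{\rm odd}\|_{X^{-5/4,-1/2+\varepsilon}}\lesssim\frac{n^{1.99}N^{1/2}}{\langle n\rangle^{5/4}}\int_0^\infty y^{0.48}e^{-cN^{2.45}y}dy\lesssim N^{0.037+0.5-3.626}\le N^{-3.08}.
$$
There are $O(\log N)$ values of $n$, so (5) completes the proof of (20). ∎

## 6. Proof of Theorem 1

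**Existence.** Let $1\le d\le d_s$ bound the norms of the data at regularities $-3/2$ and $s$, respectively. Let $T\le1$, and take $z$ from (4). We look for $u=e^tz+e^{2t}v$. Problem (1) becomes
$$v=\Phi(v):=-\tfrac12\mathcal D\,\partial_x\big(z+1_{[0,T]}e^tv\big)^2.$$
Equip $\mathcal Z_T^{s+1/4}$ with the equivalent norm
$$[v]=d^{-1}\|v\|_{\mathcal Z_T^{-5/4}}+d_s^{-1}\|v\|_{\mathcal Z_T^{s+1/4}}.$$
By (6) and Proposition 5.1(b), $[\Phi(0)]\le Cd$. On the ball $[v]\le2Cd$, Proposition 5.1(a) and Lemma 2.1(c) give
$$[\Phi(v)-\Phi(v')]\le C'T^{\varepsilon/2}d^2[v-v']. \tag{21}$$
The constants depend only on $s$. Thus $\Phi$ is a contraction of this ball when $T\le c_sd^{-4/\varepsilon}$.

This proves existence and the gain of $1/4$ of a derivative. The same bilinear estimates, applied to differences of data, give Lipschitz dependence.

**Uniqueness.** Let $u$ and $u'$ be solutions with the same data on an interval $[0,T]$ of any length. Then $v=e^{-2t}(u-u')\in\mathcal Z_T^{-5/4}$ has zero data and satisfies
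$$(\Lambda+2)v=-\tfrac12\partial_x\big((u+u')v\big).$$
Fix an extension $\tilde u\in Z^{-3/2}_{\varepsilon/2}$ of $u+u'$. Suppose that $v=0$ on $[0,t_0]$, and let $I=[t_0,t_1]\subset[0,T]$. For any extension $\tilde v$ of $v|_{[0,t_1]}$, Lemma 2.2 gives
$$v=-\tfrac12\mathcal D\partial_x(\tilde u\,1_I\tilde v)\quad\text{on }[0,t_1].$$
Apply Proposition 5.1(a) and Lemma 2.1(c), and take the infimum over $\tilde v$:
$$\|v\|_{\mathcal Z_{t_1}^{-5/4}}\le C|I|^{\varepsilon/2}\|\tilde u\|_{Z^{-3/2}_{\varepsilon/2}}\|v\|_{\mathcal Z_{t_1}^{-5/4}}.$$
So $v=0$ on $[0,t_1]$ whenever $|I|$ is below a threshold independent of $t_0$. Finitely many steps give $u=u'$.

For real data, $\bar u$ is also a solution, so $u$ is real. ∎

## 7. Proof of Theorem 2

As in [BT], we show that the second iterate transfers mass to low frequencies. Choose an even $0\le\chi\in C_c^\infty(\mathbb R^2)$ equal to $1$ on $[-2,2]^2$. Choose a nonzero $0\le\chi_0\in C_c^\infty((\frac12,1)\times(-1,1))$. For $A\ge1$ and large $N$, define
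$$
\hat g=AN^{1/2}\sum_\pm\chi(\xi\pm N,\eta/N^2),\qquad\hat\phi=N^{-1}\chi_0(\xi,\eta/N^2).
$$
Then $g$ is real, $\|g\|_{H^{s,0}}\sim AN^{s+3/2}$, and $\|\phi\|_2\sim1$.

Let $T=cN^{-4}$ and $\Omega=\omega(\zeta_1)+\omega(\zeta-\zeta_1)-\omega(\zeta)$. Up to a nonzero constant,
$$
I:=\int_0^T\big\langle\partial_x(S(t)g)^2,S(t)\phi\big\rangle_{L^2(\mathbb R^2)}dt
=\iint\xi\,\hat g(\zeta_1)\hat g(\zeta-\zeta_1)\hat\phi(\zeta)\int_0^Te^{it\Omega}\,dt\,d\zeta_1d\zeta.
$$
On the support, $|\Omega|\lesssim N^4$. For small fixed $c$ we therefore have $\operatorname{Re}e^{it\Omega}\ge1/2$. The other factors are nonnegative, and their product is $\gtrsim A^2$ on a set of measure $\gtrsim N^4$. Hence $|I|\gtrsim A^2$.

For $y_0>0$, put $g^\sharp(x,y)=g(x,y-y_0)-g(x,-y-y_0)$, and define $\phi^\sharp$ in the same way. Let $u$ solve (1) with data $(g^\sharp,0)$. Here $d\lesssim A$, so $u$ exists on $[0,T]$ for large $N$, uniformly in $y_0$. By oddness, $u_{\rm lin}=S(t)g^\sharp$.

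By (21) with $s=-3/2$,
$$u=u_{\rm lin}+u_2+O(T^{\varepsilon/2}A^4)\quad\text{in }C([0,T];H^{-5/4,0}(U)),$$
where $u_2=e^{2t}\Phi(0)$ solves $\Lambda u_2=-\frac12\partial_xu_{\rm lin}^2$ with zero data. Polarizing Lemma 2.2 gives
$$\langle u_2(T),S(T)\phi^\sharp\rangle_{L^2(U)}=-\tfrac12\int_0^T\big\langle\partial_x(S(t)g^\sharp)^2,S(t)\phi^\sharp\big\rangle_{L^2(U)}dt.$$
For fixed $N$, the functions $S(t)g$ and $S(t)\phi$ are Schwartz uniformly on $[0,T]$. So the right side tends to $-I/2$ as $y_0\to\infty$. Fix $y_0$ large.

The functions $u_{\rm lin}(T)$ and $S(T)\phi^\sharp$ have disjoint $x$-frequencies. Consequently,
$$|\langle u(T),S(T)\phi^\sharp\rangle_{L^2(U)}|\ge c'A^2-CN^{-2\varepsilon}A^4.$$
The left side is $\lesssim_{s'}\|u(T)\|_{H^{s',0}(U)}$ for every $s'$, because $\phi^\sharp$ has frequency $\sim1$. Take $A=j$, and let $N=N_j$ grow so fast that $N_j^{-2\varepsilon}j^4\to0$ and $jN_j^{s+3/2}\to0$. ∎

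**The whole plane.** For the Cauchy problem on $\mathbb R^2$, put $G_\gamma f=e^{-\gamma|t|}S(t)f$ and $\|F\|_{\mathcal N^s}=\|RF\|_{E^s}$. Delete all traces and boundary potentials. Steps 2 and 3 of Lemma 4.1 and the boundary layer in Proposition 5.1 disappear, and in the proof above one uses $g,\phi$ in place of $g^\sharp,\phi^\sharp$. Nothing else changes, so Theorems 1 and 2 hold on $\mathbb R^2$.

## 8. Global solutions

**Proof of Theorem 3.** The boundary norms are invariant under time translation. By Lemma 2.1(c) and continuity in time, solutions in $\mathcal Z^s$ on adjacent intervals join to a solution. Since the lifespan in Theorem 1 is controlled by the $L^2$ norm, it suffices to bound $\|u(t)\|_{L^2(U)}$ on bounded intervals.

Fix $T$, and let $\ell$ be the linear solution with data $(0,h)$. By (4), it is $e^t$ times an $X^{r,1/2}$ function. Apply Lemma 3.1 with $\frac12+5\delta<r$ and sum over frequencies and modulations. This gives
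$$\|\ell\|_{L^\infty_TL^2}+\|\ell_x\|_{L^1_TL^\infty}\le C_T\|h\|_{\mathcal H^{r,0}}=:H.$$

Assume first that the data have bounded $x$-frequency, and apply Theorem 1 with $s=3$. Lemma 3.1 with $\delta=1/4$ gives $u,u_x\in L^2_tL^\infty$ on each interval of existence. In particular, $uu_x\in L^1_tL^2$.

The function $v=u-\ell$ has zero trace. Lemma 2.2 and integration by parts in $x$ give
$$\frac d{dt}\|v\|_2^2=-2\int_Uuu_xv=-\int_U\ell_xv^2-2\int_U\ell\ell_xv.$$
By Gronwall's inequality,
$$\|u(t)\|_{L^2(U)}\le H+(\|g\|_{L^2(U)}+H^2)e^{H/2}\qquad(t\le T). \tag{22}$$
So these solutions are global.

For general data, truncate to $|\xi|\le j$. The bound (22) is uniform in $j$. Lipschitz dependence, applied on finitely many intervals of a fixed length, shows that the approximations converge to $u$ in $C([0,T];L^2(U))$. Thus (22) holds for $u$, and iterating Theorem 1 in $H^{s,0}$ completes the proof. ∎

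**Proof of Corollary 4.** Theorem 3 gives a global solution in $C_tL^2$. By uniqueness, it agrees with the solution of Theorem A started at any time. We must show that isotropic regularity persists.

Let $X^{s,b}_{\rm iso}$ have weight $\langle\zeta\rangle^s\langle\sigma\rangle^b$, and put $b=\frac12-\frac\varepsilon2$. We use the following linear estimate from [EGT, Section 2 and Propositions 3.1–3.5]. For $0\le s<\frac12$, their solution operator for $\Lambda u=F$ on $[0,1]$ with data $(g,h)$ satisfies
$$\|u\|_{X^{s,b}_{\rm iso}\cap C_tH^s}\lesssim\|g\|_{H^s(U)}+\|h\|_{\mathcal H^s}+\|F\|_{X_{\rm iso}^{s,-b}}. \tag{23}$$

Our dyadic estimates imply
$$\|\partial_x(uv)\|_{X^{0,-1/2+\varepsilon}}\lesssim\|u\|_{X^{0,1/2-\varepsilon}}\|v\|_{X^{0,1/2-\varepsilon}}.$$
Indeed, Lemma 3.3 and (19) cover everything except descending terms with two low-modulation inputs. For those, (13) and the $L^4$ estimate give the summable factor $nM^{-1/2+\varepsilon}N^{-1/2+20\varepsilon}$.

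Since $\langle\zeta_1+\zeta_2\rangle^s\lesssim\langle\zeta_1\rangle^s+\langle\zeta_2\rangle^s$, time localization now yields
$$\|1_{[0,T]}\partial_x(uv)\|_{X_{\rm iso}^{s,-b}}\lesssim T^{\varepsilon/2}\big(\|u\|_{X_{\rm iso}^{s,b}}\|v\|_{X^{0,b}}+\|u\|_{X^{0,b}}\|v\|_{X_{\rm iso}^{s,b}}\big).$$
With (23), the two-norm contraction of Section 6 gives an $H^s$ solution whose lifespan depends only on $s$ and the $L^2\times\mathcal H^0$ norm of the data. By (22), this proves the corollary for $s<\frac12$.

For $\frac12<s<\frac52$, choose $\frac14=s_0<s_1<\dots<s_J=s$, avoiding $\frac12$, with
$$s_{j+1}-s_j<\min\big(\tfrac13,\tfrac{2s_j}3,\tfrac32-\tfrac{3s_j}5\big).$$
Suppose that $u\in C([0,\infty);H^{s_j}(U))$. On a bounded time interval, Theorem A at regularity $s_j$ can then be restarted with a uniform lifespan. On each step, the linear part is continuous in $H^{s_{j+1}}$ if the initial value lies in that space. The nonlinear part is continuous in $H^{s_{j+1}}$ by the smoothing assertion of Theorem A.

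Above regularity $\frac12$, compatibility holds at the restart times because $u(t)|_{y=0}$ and $h(t)$ are both continuous in $L^2_x$ [EGT, Lemma 2.1]. Hence $u\in C([0,\infty);H^{s_{j+1}}(U))$. Induction on $j$ completes the proof. ∎
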